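# The optimal form of Engel's theorem in symmetric tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono, Czenky, Etingof, Ostrik, Plavnik and Sanmarco proved Engel's theorem for Lie algebras whose underlying object is semisimple, testing nilpotency on all simple subobjects. We prove Engel's theorem for every Lie algebra in every symmetric tensor category, and we characterize the sets of simple objects that suffice for the test. We find the smallest such set for representations of algebraic groups in characteristic $\ne2,3$, for Deligne's categories $\mathrm{Rep}(GL_t)$ with $t\notin\mathbb Z$, for all $\mathrm{Ver}_{2^n}$, and for $\mathrm{Ver}_p$ with $5\le p\le13$. For larger $p$ we give explicit sufficient sets.

## 1. Introduction

### Conventions

Let $\mathcal C$ be a symmetric tensor category over an algebraically closed field $k$. All its objects have finite length. A *Lie algebra* is an object of $\mathcal C$ with a skew-symmetric bracket satisfying the Jacobi identity. We do not assume the PBW property. Formulas written with elements abbreviate identities of morphisms.

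A representation is a Lie morphism $\rho:\mathfrak g\to\underline{\mathrm{End}}(V)=V\otimes V^*$ with $V\in\mathcal C$. A subobject $X\subseteq\mathfrak g$ *acts nilpotently* if $\rho(X)^n=0$ for some $n$. Equivalently, $X$ strictly lowers some finite filtration of $V$.

An object is *local* if it has a unique maximal proper subobject. Its simple quotient is its *top*.

### Previous results

Kochetov and Radu [KR] proved a version of Engel's theorem for Lie algebras in categories of comodules over cotriangular Hopf algebras. The strongest result I know for general $\mathcal C$ is the following.

> **Theorem** ([A+, Theorem 3.3]). Suppose that $\mathfrak g$ has the PBW property and that its underlying object is semisimple. If every simple subobject of $\mathfrak g$ acts nilpotently on $V$, then $\mathfrak g$ does.

As stated, this fails without semisimplicity [A+, Remark 3.6]. We improve it in two ways. We find the statement that holds for all $\mathfrak g$, and we reduce the list of subobjects that must be tested. The second improvement is new even for semisimple categories.

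### New results

**Theorem A.** *Let $\mathfrak g$ be any Lie algebra in $\mathcal C$, acting on $V$. If every local subobject of $\mathfrak g$ acts nilpotently, then $\mathfrak g$ does. One can replace "local" by "simple" for all pairs $(\mathfrak g,V)$ if and only if $\mathcal C$ is semisimple.*

Local subobjects of a semisimple object are simple, so Theorem A contains the theorem of [A+].

Call a set $T$ of isomorphism classes of simple objects a **test set** if the following holds for all $(\mathfrak g,V)$: whenever every local subobject of $\mathfrak g$ *with top in $T$* acts nilpotently, so does $\mathfrak g$. For semisimple $\mathcal C$, this means that only the simple subobjects belonging to $T$ need testing.

An **atom** is a nonzero Lie algebra with no nonzero proper subalgebra. It is **active** if it acts non-nilpotently on some object.

**Theorem B.** *The following are equivalent.*

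1. *$T$ is a test set.*
2. *Every Lie algebra with no composition factor in $T$ acts nilpotently in all its representations.*
3. *Every active atom has a composition factor in $T$.*

Composition factors here are those of the underlying object.

Let $G$ be a smooth affine algebraic group. An *adjoint quotient* of $G$ is a surjective homomorphism $\varphi:G\to H$ of smooth groups, possibly inseparable, such that $H^0$ is nontrivial and semisimple of adjoint type, and $H$ permutes its simple factors transitively. Put $\mathfrak a_\varphi=[\mathrm{Lie}\,H,\mathrm{Lie}\,H]$, with $G$ acting by $\mathrm{Ad}\circ\varphi$.

Write $L_1=\mathbf 1,L_2,\dots,L_{p-1}$ for the simple objects of $\mathrm{Ver}_p$. For $p\ge5$, let $\mathfrak s=\mathfrak{sl}(L_2)\cong L_3$ be the image of $\mathfrak{sl}_2$.

**Theorem C.** *In each case below, the given set is a test set and is contained in every test set.*

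1. *$\mathrm{Rep}(G)$, for $\operatorname{char}k\neq2,3$: the simple $G/G^0$-modules and the modules $\mathfrak a_\varphi$.*
2. *Deligne's category $\mathrm{Rep}(GL_t)$, for $t\in\mathbb C\setminus\mathbb Z$: the set $\{\mathbf 1,\mathfrak{sl}_t\}$.*
3. *$\mathrm{Ver}_{2^n}$, for any $n\ge1$: the set $\{\mathbf 1\}$.*
4. *$\mathrm{Ver}_p$, for $5\le p\le13$: the set $\{\mathbf 1,L_3\}$.*

For example, let $G$ be connected and simple in characteristic zero. The theorem of [A+] tests infinitely many isomorphism types, but only the trivial and adjoint modules are needed.

**Theorem D.** *Let $p\ge5$, and let $E$ be any one of the sets*
$$E_0=\{L_m: m\equiv3 \ (\mathrm{mod}\ 4),\ 11\le m\le p-4\},$$
$$E_M=\{L_m: m\text{ odd},\ m\ge5,\ M<m<2M\},\qquad p/3\le M\le p/2 .$$

1. *The set $\{\mathbf 1,L_3\}\cup E$ is a test set for $\mathrm{Ver}_p$.*

*Now let $\mathfrak g$ be a Lie algebra in $\mathrm{Ver}_p$ with no summand in $E$. For $p\le13$ every $\mathfrak g$ qualifies, since $E_0$ is empty.*

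2. *If $\mathfrak g\subseteq\underline{\mathrm{End}}(V)$ acts non-nilpotently, then it contains a non-nilpotent copy of $\mathbf 1$ or a subalgebra isomorphic to $\mathfrak s$.*
3. *If $\mathfrak g$ satisfies the Engel identity $\sum_{\sigma\in S_n}\mathrm{ad}\,x_{\sigma(1)}\cdots\mathrm{ad}\,x_{\sigma(n)}=0$ for some $n\le p-3$, then $\mathfrak g$ is nilpotent. This fails for $n=p-2$.*

I do not know whether $\{\mathbf 1,L_3\}$ is a test set for $p\ge17$.

The normalizer argument in Section 2 is the classical one, also used in [KR, A+]. Exponentiating elements with $(\mathrm{ad}\,x)^3=0$, as in Section 3, is a standard device of modular Lie theory. The threshold in Theorem D(3) matches Razmyslov's non-solvable $(p-2)$-Engel Lie algebras [R]. Newton [N] classifies small simple Lie algebras in $\mathrm{Ver}_p$ under the assumption that the canonical action of $\mathfrak s$ is inner. We make no such assumption, and our problem is to produce a copy of $\mathfrak s$.

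## 2. Proofs of Theorems A and B

We use three elementary facts.

* **(N1)** If $X$ acts nilpotently, so does the Lie subalgebra it generates, because that subalgebra lowers the same filtration.
* **(N2)** If $X\subseteq\underline{\mathrm{End}}(V)$ and $X^n=0$, then $(\mathrm{ad}X)^{2n-1}=0$ on $\underline{\mathrm{End}}(V)$. Indeed, each term of the expanded commutator has at least $n$ factors from $X$ on one side.
* **(N3)** Given a finite $X$-stable filtration of $V$, the subobject $X$ acts nilpotently on $V$ if and only if it does so on the associated graded object.

An abelian atom is a simple object. A nonabelian atom is perfect and has zero center, since the derived algebra and the center are subalgebras. Its adjoint action is therefore not nilpotent, so it is active.

**Proposition 2.1.** *Suppose that $\mathfrak h$ acts non-nilpotently on $V$ and that all its proper subalgebras act nilpotently. Then $\mathfrak h$ has an ideal $\mathfrak n$ such that*

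* *$\mathfrak h/\mathfrak n$ is an active atom, and*
* *a subobject $X\subseteq\mathfrak h$ acts nilpotently if and only if $X\subseteq\mathfrak n$.*

*Proof.* The image of $\mathfrak h$ in $\underline{\mathrm{End}}(V)$ satisfies the same hypothesis, and the conclusion pulls back from the image. So assume $\mathfrak h\subseteq\underline{\mathrm{End}}(V)$.

Let $\mathfrak n$ be a maximal proper subalgebra, possibly zero. It acts nilpotently on $V$, and hence on $\mathfrak h/\mathfrak n$ by (N2). So it annihilates a nonzero subobject of $\mathfrak h/\mathfrak n$. The normalizer of $\mathfrak n$ is thus a subalgebra strictly containing $\mathfrak n$, and it equals $\mathfrak h$. Hence $\mathfrak n$ is an ideal, and $\mathfrak h/\mathfrak n$ is an atom by maximality.

The filtration $\mathfrak n^iV$ is finite and $\mathfrak h$-stable. The atom $\mathfrak h/\mathfrak n$ acts on $\overline V=\bigoplus_i\mathfrak n^iV/\mathfrak n^{i+1}V$. This action is not nilpotent, by (N3), so the atom is active.

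If $X\not\subseteq\mathfrak n$, then the image of $X$ generates $\mathfrak h/\mathfrak n$. By (N1), $X$ acts non-nilpotently on $\overline V$, and hence on $V$. ∎

**Proof of Theorem B.** The implications (1)⇒(2)⇒(3) are immediate.

Assume (3), and let $\mathfrak g$ act non-nilpotently on $V$. Choose a minimal subalgebra $\mathfrak h$ that acts non-nilpotently, and take $\mathfrak n$ as in Proposition 2.1. By (3), there are subobjects $\mathfrak n\subseteq B\subset B'\subseteq\mathfrak h$ with $B'/B\in T$.

Choose $X\subseteq B'$ minimal subject to $X\not\subseteq B$. Every proper subobject of $X$ lies in $X\cap B$, and $X/(X\cap B)\cong B'/B$. So $X$ is local with top in $T$. Since $X\not\subseteq\mathfrak n$, it acts non-nilpotently. This proves (1). ∎

**Proof of Theorem A.** The first assertion is Theorem B with $T$ the set of all simple objects. If $\mathcal C$ is semisimple, local objects are simple.

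Suppose that $\mathcal C$ is not semisimple. Then $\mathbf 1$ is not projective, since otherwise every functor $\mathrm{Hom}(Y,-)=\mathrm{Hom}(\mathbf 1,Y^*\otimes-)$ would be exact. Take a nonsplit epimorphism $\varepsilon:Y\to\mathbf 1$, and a minimal subobject $X\subseteq Y$ on which $\varepsilon$ is nonzero. Then $X$ is not simple, and $\varepsilon$ kills all its proper subobjects.

Let $X$, as an abelian Lie algebra, act on $\mathbf 1$ through $\varepsilon$. All its simple subobjects act by zero, but $X$ acts non-nilpotently. ∎

**Remark 2.2.** By Theorem B, a simple object that carries the structure of an active atom lies in every test set. This applies to $\mathbf 1$, and to every simple object with a nonzero Lie bracket.

Test sets also transfer along tensor functors.

**Corollary 2.3.** *Let $F:\mathcal C\to\mathcal D$ be an exact faithful symmetric tensor functor, and let $T$ be a test set for $\mathcal D$. The simple objects $S$ for which $F(S)$ has a composition factor in $T$ form a test set for $\mathcal C$.*

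*Proof.* If $\mathfrak g$ has no such composition factor, then $F(\mathfrak g)$ has none in $T$. So $F(\mathfrak g)$ acts nilpotently on $F(V)$, and $\mathfrak g$ acts nilpotently on $V$ by faithfulness. Apply Theorem B. ∎

Thus Theorem D yields test sets for all Frobenius exact categories of moderate growth in characteristic $p\ge5$, since these map to $\mathrm{Ver}_p$ [CEO1].

## 3. Algebraic groups and Deligne's categories

Assume $\operatorname{char}k\ne2,3$. We use the following standard fact [H].

**(F)** If $K$ is a simple group of adjoint type, then $[\mathrm{Lie}\,K,\mathrm{Lie}\,K]$ is a nontrivial simple $K$-module and a nonabelian Lie algebra. Its zero weight space is nonzero.

**Proof of Theorem C(1).** We first show that the listed modules lie in every test set. By (F) and transitivity on the factors, each $\mathfrak a_\varphi$ is a simple $G$-module with a nonzero bracket. A simple $G/G^0$-module embeds in the reduced algebra of functions on $G/G^0$. As an abelian Lie algebra, it acts on that algebra by multiplication, non-nilpotently. Remark 2.2 applies in both cases.

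Now let $\mathfrak m$ be an active atom in $\mathrm{Rep}(G)$. If $G^0$ acts trivially, all composition factors of $\mathfrak m$ are on the list. Assume that $G^0$ acts nontrivially. We show that $\mathfrak m\cong\mathfrak a_\varphi$ for some $\varphi$, which suffices by Theorem B. The fixed points of $G^0$ form a proper $G$-stable subalgebra, so
$$\mathfrak m^{G^0}=0.\tag{3.1}$$

*Step 1: $\mathfrak m$ is nonabelian.* Otherwise $\mathfrak m$ is a simple $G$-module. Its joint eigenvalues in a non-nilpotent representation form a finite $G$-stable subset of $\mathfrak m^*$ that contains some $\lambda\ne0$. The connected group $G^0$ fixes $\lambda$. Since $\mathfrak m^*$ is simple and $G^0$ is normal, $G^0$ acts trivially on $\mathfrak m^*$, a contradiction.

So $\mathfrak m$ is perfect and has zero center. Identify it with $\mathrm{ad}\,\mathfrak m\subseteq\mathfrak{gl}(\mathfrak m)$. Let $A\subseteq GL(\mathfrak m)$ be the reduced algebraic group of all Lie algebra automorphisms, and let $H\subseteq A$ be the image of $G$.

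The fixed points of the unipotent radical of $H$ form a nonzero $G$-stable subalgebra, so this radical is trivial. Thus $H^0$ is a nontrivial connected reductive group.

*Step 2: $\mathfrak m\subseteq\mathrm{Lie}\,A$.* A nontrivial cocharacter of $H^0$ defines a nontrivial grading $\mathfrak m=\bigoplus_i\mathfrak m_i$. Choose $0\ne x\in\mathfrak m_N$ with $|N|$ maximal, and put $D=\mathrm{ad}\,x$. Degrees in $\mathfrak m$ differ by at most $2|N|$, and $N\ne0$, so $D^3=0$.

Since $4!$ is invertible, the Leibniz rule gives
$$\sum_{i+j=n}\frac{[D^ia,D^jb]}{i!\,j!}=\frac{D^n[a,b]}{n!}\qquad(0\le n\le4).$$
Hence $1+tD+t^2D^2/2$ lies in $A$ for all $t\in k$, and $D\in\mathrm{Lie}\,A$. So $\mathfrak m\cap\mathrm{Lie}\,A$ is a nonzero $G$-stable subalgebra, and it equals $\mathfrak m$.

*Step 3: $\mathfrak m=[\mathrm{Lie}\,A,\mathrm{Lie}\,A]$.* By Step 2, every $A$-submodule of $\mathfrak m$ is a $G$-stable ideal. So $\mathfrak m$ is a faithful simple $A$-module, and $A^0$ is reductive. We note the following.

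> (∗) Every connected reductive subgroup $K\subseteq A$ with $\mathfrak m\subseteq\mathrm{Lie}\,K$ is semisimple of adjoint type.

Indeed, the scheme-theoretic center of $K$ acts trivially on $\mathrm{Lie}\,K$, hence on $\mathfrak m$. It is a subgroup scheme of $GL(\mathfrak m)$, so it is trivial.

Apply (∗) to $A^0$. By (F), $[\mathrm{Lie}\,A,\mathrm{Lie}\,A]$ is a sum of pairwise nonisomorphic simple $A^0$-modules, one for each simple factor. It contains the perfect algebra $\mathfrak m$ as a faithful submodule, so it equals $\mathfrak m$.

*Step 4: conclusion.* By Step 3 and (F), every torus in $A$ has nonzero fixed vectors in $\mathfrak m$. By (3.1), $H^0$ is not a torus. As $\operatorname{char}k\ne2$, it follows that $[\mathrm{Lie}\,H,\mathrm{Lie}\,H]\ne0$. By Step 3 this is a $G$-stable subalgebra of $\mathfrak m$, so it equals $\mathfrak m$.

By (∗), $H^0$ is semisimple of adjoint type. Each $H$-orbit of simple factors gives a nonzero $G$-stable ideal of $\mathfrak m$, so there is only one orbit. Hence $\varphi:G\to H$ is an adjoint quotient and $\mathfrak m=\mathfrak a_\varphi$. ∎

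In characteristic $p>3$, every isogeny of simple groups is a composite of a central isogeny and a power of Frobenius. So Theorems B and C(1) give the following.

**Corollary 3.1.** *Let $G$ be $SL_n$ or $GL_n$, with $n\ge2$ and $\operatorname{char}k\ne2,3$. Let $\theta$ be the highest root. Suppose that a Lie algebra $\mathfrak g$ in $\mathrm{Rep}(G)$ has no composition factor of highest weight $0$ or $\theta$, and, in characteristic $p$, none of highest weight $p^r\theta$. Then $\mathfrak g$ acts nilpotently in all its representations in $\mathrm{Rep}(G)$.*

**Proof of Theorem C(2).** The category is semisimple, and $\mathbf 1$ and $\mathfrak{sl}_t$ lie in every test set by Remark 2.2.

We use the ultraproduct description [K, §1.3]. There are integers $n_i\to\infty$ and algebraically closed fields $k_i$, of characteristic zero or of characteristics tending to infinity, with the following property. The category $\mathrm{Rep}(GL_t)$ is the full subcategory of the ultraproduct of the $\mathrm{Rep}_{k_i}(GL_{n_i})$ generated by the vector representation under duals, tensor products, sums and summands. Statements about $i$ below hold for almost all $i$.

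Let $S=(S_i)$ be simple. Then $S_i$ is a summand of a mixed tensor power, so it is tilting. By fullness its endomorphism algebra is one-dimensional. So $S_i$ is both a Weyl module and a dual Weyl module, and is therefore simple. Consequently, the components of an object of length $\ell$ are semisimple of length $\ell$.

Let $\mathfrak g=(\mathfrak g_i)$ have no summand $\mathbf 1$ or $\mathfrak{sl}_t$, and let it act on $V=(V_i)$ of length $\ell$. Then $\mathfrak g_i$ has no composition factor of highest weight $0$ or $\theta$. The coordinates of its weights are bounded independently of $i$, so no proper Frobenius twist of the adjoint module occurs either.

By Corollary 3.1, $\mathfrak g_i$ acts nilpotently on $V_i$. Hence $\mathfrak g_i^{\,\ell}V_i=0$, and so $\mathfrak g^\ell V=0$. Apply Theorem B. ∎

## 4. The categories $\mathrm{Ver}_{2^n}$

We use two known facts.

* The simple objects are the pairwise nonisomorphic self-dual objects $X_I=\bigotimes_{i\in I}X_i$, for $I\subseteq\{1,\dots,n-1\}$. In the Grothendieck ring, $X_1^2=2$ and $X_i^2=2+X_{i-1}$ for $i>1$ [BE, §2].
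* For $I\ne\emptyset$, we have $\mathrm{Sym}^dX_I=0$ for large $d$. This is part of the maximal nilpotence of $\mathrm{Ver}_{2^\infty}$, proved in [CEO2].

**Lemma 4.1.** *If $J\neq\emptyset$, then $\mathrm{Hom}(X_I\otimes X_I,X_J)=0$.*

*Proof.* This space equals $\mathrm{Hom}(X_I,X_I\otimes X_J)$. Let $j=\max J$. The classes $X_K$ with $K\subseteq\{1,\dots,j-1\}$ span a subring $R$ of the Grothendieck ring, and $X_j^2\in R$. So
$$X_IX_J\in R\cdot X_j^{\,e}\prod_{i\in I,\ i>j}X_i,$$
where $e=0$ if $j\in I$ and $e=1$ otherwise. Thus a composition factor $X_K$ of $X_I\otimes X_J$ has $j\in K$ exactly when $j\notin I$. In particular $K\ne I$. ∎

**Proof of Theorem C(3).** Let $\mathfrak m$ be an atom with no composition factor $\mathbf 1$, and let $X_I\subseteq\mathfrak m$ be a simple subobject. The image $[X_I,X_I]$ has no quotient $\mathbf 1$ by assumption. It has no other simple quotient by Lemma 4.1. So it is zero, and $\mathfrak m=X_I$ is abelian.

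Every action of $\mathfrak m$ therefore factors through $\mathrm{Sym}\,X_I$ and is nilpotent. So $\mathfrak m$ is not active. Apply Theorem B and Remark 2.2. ∎

## 5. The categories $\mathrm{Ver}_p$

Let $p\ge5$, and let $\Phi:\mathrm{Tilt}(SL_2)\to\mathrm{Ver}_p$ be the semisimplification functor. The object $L_m$ is the image of the simple module of highest weight $m-1$. We use the following standard facts; see [EOV].

* **(V1)** Each $L_m$ is self-dual. The product $L_a\otimes L_b$ is the multiplicity-free sum of the $L_c$ with $c\equiv a+b-1\pmod 2$ and
$$|a-b|+1\le c\le\min(a+b-1,\ 2p-1-a-b).$$
* **(V2)** The object $L_{p-1}$ is an odd line, and $L_{p-1}\otimes L_m=L_{p-m}$.
* **(V3)** If $m\ge2$ and $d>p-m$, then $\mathrm{Sym}^dL_m=0$ [EOV, Proposition 2.4].

For odd $m\geq3$, the Clebsch–Gordan formula and (V2) give
$$\Lambda^2L_m=\begin{cases}L_3\oplus L_7\oplus\dots\oplus L_{2m-3},&m<p/2,\\ \mathrm{Sym}^2L_{p-m}=L_3\oplus L_7\oplus\dots\oplus L_{2(p-m)-1},&m>p/2.\end{cases}\tag{5.1}$$
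All indices in these sums are $3$ modulo $4$. In particular, $\Lambda^2L_3=\Lambda^2L_{p-2}=L_3$.

The action of $\mathfrak{sl}_2$ on tilting modules is natural and compatible with tensor products. It descends to a canonical action of $\mathfrak s$ on all objects of $\mathrm{Ver}_p$, with the same two properties. So $\mathfrak s$ acts on every Lie algebra by derivations. Its action on $L_m$ is nonzero for $2\le m\le p-2$, because the Casimir element acts by a nonzero multiple of $m^2-1$.

The first lemma is a variant of the classical argument that derivations are inner; compare [A+, §4.3].

**Lemma 5.1.** *A nonabelian Lie algebra $\mathfrak m$ whose underlying object is simple is isomorphic to $\mathfrak s$.*

*Proof.* We have $\mathfrak m=L_m$ with $m$ odd and $3\le m\le p-2$. The trace form $\tau$ on $\underline{\mathrm{End}}(L_m)$ is nondegenerate. By (V1), this object is a multiplicity-free sum of self-dual simple objects. So $\tau$ is nondegenerate on each summand, and in particular on $\mathrm{ad}\,\mathfrak m\cong\mathfrak m$.

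Let $\sigma:\mathfrak s\to\underline{\mathrm{End}}(L_m)$ be the canonical action. Then
$$\tau(\sigma(a),\mathrm{ad}[x,y])=\tau([\sigma(a),\mathrm{ad}\,x],\mathrm{ad}\,y)=\tau(\mathrm{ad}(a\cdot x),\mathrm{ad}\,y).$$
The right side is a nonzero morphism $\mathfrak s\otimes\mathfrak m\otimes\mathfrak m\to\mathbf 1$. The left side factors through $\mathfrak s\otimes\mathfrak m$. So $\mathrm{Hom}(L_3\otimes L_m,\mathbf 1)\ne0$, and $m=3$. The bracket on $L_3$ is unique up to a scalar. ∎

**Lemma 5.2.** *Let $S$ be a simple object that occurs in a Lie algebra $\mathfrak m$. Suppose that no simple summand of $\Lambda^2S$, other than possibly $S$, occurs in $\mathfrak m$. Then $\mathfrak m$ has a subalgebra with underlying object $S$.*

*Proof.* Put $W=\mathrm{Hom}(S,\mathfrak m)$ and $d=\dim W\ge1$. Let $\beta$ span $\mathrm{Hom}(\Lambda^2S,S)$, which has dimension at most one. By hypothesis there is a homogeneous quadratic map $q:W\to W$ with
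$$[\ ,\ ]\circ\Lambda^2f=q(f)\circ\beta .$$

The condition $q(f)=\lambda f$ defines an intersection of $d$ quadrics in $\mathbb P(W\oplus k)=\mathbb P^d$. The point $(f:\lambda)=(0:1)$ is an isolated solution of multiplicity one. Since $2^d>1$, Bézout's theorem gives another solution, and it has $f\ne0$. Then $f(S)$ is a subalgebra. ∎

**Proposition 5.3.** *An active atom $\mathfrak m$ that is not isomorphic to $\mathbf 1$ or $\mathfrak s$ has a summand in $E_0$ and a summand in every $E_M$.*

*Proof.* By (V3), the only active abelian atom is $\mathbf 1$. So $\mathfrak m$ is nonabelian. Since it is an atom, Lemma 5.1 shows that
$$\text{no simple subobject of }\mathfrak m\text{ is a subalgebra.}\tag{5.2}$$

By (V1), the summands with odd index form a subalgebra. If this subalgebra were zero, the bracket would vanish by parity. So all indices in $\mathfrak m$ are odd.

By (5.2) and Lemma 5.2, neither $L_1$ nor $L_3$ occurs. Since $\Lambda^2L_{p-2}=L_3$, the object $L_{p-2}$ does not occur either.

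*The set $E_0$.* Suppose that $\mathfrak m$ has no summand in $E_0$. Then $7$ is the only index congruent to $3$ modulo $4$ that can occur. If $L_7$ occurs, take $S=L_7$. Otherwise let $S$ be any simple summand. By (5.1), Lemma 5.2 applies to $S$, contradicting (5.2).

*The sets $E_M$.* Suppose that $\mathfrak m$ has no summand in $E_M$. Then no index of $\mathfrak m$ lies strictly between $M$ and $2M$. By (V1), the summands with index at most $M$ form a subalgebra $\mathfrak m'$.

If $\mathfrak m'=0$, then all indices of $\mathfrak m$ are at least $2M$. All indices of $\mathfrak m\otimes\mathfrak m$ are then at most $2p-1-4M$, which is less than $2M$. So the bracket vanishes, a contradiction. Hence $\mathfrak m'=\mathfrak m$, and all indices of $\mathfrak m$ are at most $(p-1)/2$.

We now lift $\mathfrak m$ to $\mathrm{Rep}(SL_2)$. Let $\mathcal P$ be the category of sums of simple $SL_2$-modules with highest weights at most $p-2$. The functor $\Phi$ is fully faithful on $\mathcal P$. Choose $U\in\mathcal P$ with $\Phi(U)=\mathfrak m$. Its highest weights are at most $(p-3)/2$, so $U\otimes U$ and $U\otimes U^*$ lie in $\mathcal P$. Therefore $\Phi$ is bijective on both
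$$\mathrm{Hom}(U^{\otimes2},U)\qquad\text{and}\qquad\mathrm{Hom}(U^{\otimes3},U)=\mathrm{Hom}(U\otimes U,\,U\otimes U^*).$$
The first bijection lifts the bracket to a skew-symmetric bracket on $U$. The second shows that the lift satisfies the Jacobi identity.

All highest weights of $U$ lie between $4$ and $(p-3)/2$. By Corollary 3.1, $U$ is a nilpotent Lie algebra. Hence so is $\mathfrak m=\Phi(U)$. This is impossible, since $\mathfrak m$ is nonzero and perfect. ∎

**Proof of Theorems D(1) and C(4).** Theorem D(1) follows from Proposition 5.3 and Theorem B. For $p\le13$ the set $E_0$ is empty. The objects $\mathbf 1$ and $L_3$ lie in every test set by Remark 2.2. ∎

**Proof of Theorem D(2).** Choose a minimal subalgebra $\mathfrak h\subseteq\mathfrak g$ that acts non-nilpotently, and take $\mathfrak n$ as in Proposition 2.1. Every proper subalgebra of $\mathfrak h$ lies in $\mathfrak n$. By Proposition 5.3, $\mathfrak h/\mathfrak n$ is $\mathbf 1$ or $\mathfrak s$. In the first case, a complement to $\mathfrak n$ is a non-nilpotent copy of $\mathbf 1$.

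Suppose that $\mathfrak h/\mathfrak n=\mathfrak s$. The odd-index summands of $\mathfrak h$ form a subalgebra not contained in $\mathfrak n$. So $\mathfrak h$ lies in the odd-index subcategory $\mathrm{Ver}_p^+$.

The Lie algebra $\mathfrak s$ is linearly reductive [EH, §4]. By [EH, Theorem 1.1], its Chevalley–Eilenberg cohomology with coefficients in any finite module in $\mathrm{Ver}_p^+$ is concentrated in degrees $0$ and $3$. Put $N=\mathfrak n/[\mathfrak n,\mathfrak n]$. The extension
$$0\to N\to\mathfrak h/[\mathfrak n,\mathfrak n]\to\mathfrak s\to0$$
splits as a sequence of objects, and $H^2_{\rm CE}(\mathfrak s,N)=0$. So it splits as an extension of Lie algebras.

The preimage in $\mathfrak h$ of a complementary subalgebra is not contained in $\mathfrak n$, so it equals $\mathfrak h$. Thus $N=0$. The algebra $\mathfrak n$ acts faithfully and nilpotently on $V$, so $\mathfrak n=[\mathfrak n,\mathfrak n]$ forces $\mathfrak n=0$. Hence $\mathfrak h\cong\mathfrak s$. ∎

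**Proof of Theorem D(3).** The Engel identity of degree $n$ implies those of higher degree. So assume $n=p-3$, and write $n=2r$. Since $n!\ne0$ in $k$, every copy of $\mathbf 1$ in $\mathfrak g$ is ad-nilpotent. Every copy of $\mathbf 1$ in $\mathrm{ad}\,\mathfrak g$ lifts to $\mathfrak g$, and the identity passes to subquotients. By Theorem D(2) applied to $\mathrm{ad}\,\mathfrak g$, it suffices to show that $\mathfrak s$ violates the identity of degree $2r$.

On the ordinary Lie algebra $\mathfrak{sl}_2$ we have $\mathrm{tr}\,(\mathrm{ad}\,x)^{2r}=2Q(x)^r$, where $Q$ is a nondegenerate invariant quadratic form. Choose a basis $e_1,e_2,e_3$ in which $Q=\sum x_i^2$. Put $c=\sum e_i\otimes e_i$ and $\Delta=\sum\partial_i^2$.

The trace of the Engel expression is the full polarization of $2Q^r$. Since $\Delta Q^j=2j(2j+1)Q^{j-1}$, its value on the invariant tensor $c^{\otimes r}$ is
$$2\Delta^rQ^r=2\,(2r+1)!=2\,(p-2)!\neq0 .$$
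This scalar is an endomorphism of the unit object, so $\Phi$ preserves it. Hence the Engel expression of degree $p-3$ is nonzero on $\mathfrak s$.

Finally, the Engel expression of degree $p-2$ on $\mathfrak s$ factors through $\mathrm{Sym}^{p-2}L_3$, which is zero by (V3). Since $\mathfrak s$ is not nilpotent, the bound is sharp. ∎

## References

* **[A+]** I. Angiono, A. Czenky, P. Etingof, V. Ostrik, J. Plavnik, G. Sanmarco, *Lie algebras in symmetric tensor categories*, arXiv:2610.27492.
* **[BE]** D. Benson, P. Etingof, *Symmetric tensor categories in characteristic 2*, Adv. Math. 351 (2019), 967–999.
* **[CEO1]** K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. 197 (2023).
* **[CEO2]** K. Coulembier, P. Etingof, V. Ostrik, *Incompressible tensor categories*, Adv. Math. 457 (2024).
* **[EH]** P. Etingof, S. Hu, *Chevalley–Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category*, arXiv:2608.01576.
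* **[EOV]** P. Etingof, V. Ostrik, S. Venkatesh, *Computations in symmetric fusion categories in characteristic $p$*, Int. Math. Res. Not. (2017).
* **[H]** G. M. D. Hogeweij, *Almost-classical Lie algebras I, II*, Indag. Math. 44 (1982).
* **[K]** D. Kalinov, *Finite-dimensional representations of Yangians in complex rank*, arXiv:1805.11639.
* **[KR]** M. Kochetov, O. Radu, *Engel's theorem for generalized Lie algebras*, Algebr. Represent. Theory 13 (2010).
* **[N]** J. Newton, *Small Lie algebras in the Verlinde category*, arXiv:2608.10585.
* **[R]** Yu. P. Razmyslov, *On Engel Lie algebras*, Algebra i Logika 10 (1971).
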